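# Presaturation of the nonstationary ideal at all successors of regular cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** From large cardinals we construct a model of GCH in which, for every infinite regular $\mu$, the nonstationary ideal on $\mu^+$ restricted to cofinality $\mu$ is presaturated. By a theorem of Shelah, the restriction cannot be enlarged at any of these cardinals.

## 1. Introduction

Let $S^\kappa_\mu=\{\delta<\kappa:\operatorname{cf}\delta=\mu\}$, and let $NS^\mu_\kappa$ be the nonstationary ideal on $\kappa$ restricted to this set. A normal ideal $J$ on $\kappa$ is *saturated* if $\mathcal P(\kappa)/J$ is $\kappa^+$-c.c. It is *presaturated* if it is precipitous and $\mathcal P(\kappa)/J$ preserves $\kappa^+$.

Gitik and Shelah [GS] proved that $NS^\mu_\kappa$ is not saturated when $\mu^+<\kappa$. This leaves only the ideals $NS^\mu_{\mu^+}$. They asked whether these can be saturated for uncountable $\mu$ (Problem 1), and whether $NS^{\aleph_1}_{\aleph_2}$ can be presaturated (Problem 5).

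The best previous results that I know are the following.

* A presaturated normal ideal on $\mu^+$, for regular $\mu$, must concentrate on $S^{\mu^+}_\mu$ (Shelah [S]).
* $NS_{\omega_1}$ can be saturated [FMS], and $NS_\kappa$ can be presaturated for an inaccessible $\kappa$ (Gitik [G]).
* Every successor cardinal can carry some saturated ideal (Foreman [F1]). Building on work of Woodin and of Foreman and Komjáth, Eskew [E] obtained a model in which every successor cardinal has *some* stationary subset on which the nonstationary ideal is saturated.
* In 2013 Cox and Zeman announced a model of GCH in which $NS^{\aleph_1}_{\aleph_2}$ is presaturated and a bounding property for canonical functions holds [C]. I know this result only from their abstract and do not use it.

We obtain presaturation on the whole critical cofinality at all successors of regular cardinals at once.

**Theorem.** Assume global choice. Assume that there are elementary embeddings $j:V_\rho\to V_\rho$, with $\rho$ a limit ordinal, whose critical points are arbitrarily large. Then there is a class-generic extension satisfying ZFC + GCH in which $NS^\mu_{\mu^+}$ is presaturated for every infinite regular $\mu$.

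Global choice can be added without adding sets, so it does not affect consistency strength. With Shelah's theorem we get a complete classification.

**Corollary.** In this model, if $\mu$ is regular and $T\subseteq\mu^+$ is stationary, then $NS_{\mu^+}{\restriction}T$ is presaturated if and only if $T\setminus S^{\mu^+}_\mu$ is nonstationary.

The case $\mu=\omega_1$ gives a full proof of the positive answer to Problem 5 announced by Cox and Zeman. The simultaneous statement is new to my knowledge, even for two consecutive cardinals above $\omega_1$. I do not settle Problem 1. Section 7 shows why generic embeddings inherited from large cardinals of an inner model cannot settle it.

The proof uses several classical ideas: Kunen's universal collapse [Ku], in a product form inspired by Shioya's collapses; Magidor's piecewise master conditions; iterated club shooting [JMMP]; and Foreman's duality method [F2].

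The main difficulty is that the quotient algebra contains the image of the club shooting under the generic embedding, and this image must preserve $\mu^{++}$. We use a family of $\mu^{++}$ generic embeddings. Each is marked by a *flag* and carries *labels* from which the generic ultrafilter recovers the whole generic object. Flags can be placed arbitrarily late, and this lets us lift the embedding at the next cardinal through the quotient.

## 2. Conventions and quoted facts

Stronger conditions are smaller. A forcing is *$\mu$-closed* if decreasing sequences of length $<\mu$ have lower bounds. It is *$\mu$-linked* if it is a union of $\mu$ sets of pairwise compatible conditions. We speak of choosing generic filters in the usual way.

A *projection* is an order-preserving map $\pi:\mathbb A\to\mathbb B$ such that, whenever $y\le\pi(x)$, some $x'\le x$ has $\pi(x')\le y$. We do not require $\pi(1)=1$. The image of a generic filter $K$ generates a generic filter $\pi[K]$. Suppose $g$ is generic and $\pi(1)\in g$. Then the filters generic for $\pi^{-1}[g]$ over the extension by $g$ are exactly the $\mathbb A$-generic $K$ with $\pi[K]=g$.

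We use four published facts.

**(A)** [BT] If $2^\kappa=\kappa^+$, a normal ideal on $\kappa$ whose quotient preserves $\kappa^+$ is precipitous.

**(B)** (Duality for $\kappa$-c.c. forcing, due essentially to Kakuda; see [F2].) Let $J$ be a normal precipitous ideal on $\kappa$ with generic embedding $i$. Let $\mathbb B$ be $\kappa$-c.c., and let $\bar J$ be the ideal generated by $J$ after forcing with $\mathbb B$. Then $\mathbb B*\mathcal P(\kappa)/\bar J$ and $\mathcal P(\kappa)/J*i(\mathbb B)$ are forcing equivalent.

**(C)** [EK] If $\kappa^{<\kappa}=\kappa$, there are $\kappa$ functions from $2^\kappa$ to $\kappa$ such that every partial function of size $<\kappa$ is contained in one of them.

**(D)** [L] If $j:V_\rho\to V_\rho$ is elementary with critical sequence $\kappa_1<\kappa_2<\cdots$, then $j\cdot j=\bigcup_{\alpha<\rho}j(j{\restriction}V_\alpha)$ is an elementary embedding of $V_\rho$ into itself with critical sequence $\kappa_2<\kappa_3<\cdots$.

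## 3. The collapse

Let $\mu$ be regular and $\eta>\mu$ Mahlo. Write $\alpha^*$ for the least inaccessible above $\alpha$. An *index* is a sequence
$$x=(\delta_1,\dots,\delta_n,\alpha,i),\qquad n\ge0,\quad \mu\le\alpha<\eta,\quad i<\omega,$$
where the $\delta_m$ are inaccessible and $\mu<\delta_1<\dots<\delta_n\le\alpha$. Its *height* is $\alpha$.

A set of indices is *thin* if the tree of initial segments of its members has these two properties:

* the root has fewer than $\mu$ immediate successors;
* every node that is an increasing sequence $(\delta_1,\dots,\delta_n)$ of inaccessibles above $\mu$, with $n\ge1$, has fewer than $\delta_n$ immediate successors.

All other nodes have at most countably many immediate successors.

A condition $p\in\mathbb P(\mu,\eta)$ assigns to each index $x$ of height $\alpha$ a sequence $p(x)\in{}^{<\mu}V_{\alpha^*}$. Its support $\{x:p(x)\ne\emptyset\}$ must be thin, and we identify $p$ with its restriction to the support. The order is coordinatewise end-extension.

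We write $p^\frown p'$ for coordinatewise concatenation and $p{\restriction}\beta$ for the restriction to heights below $\beta$. We use the same restriction notation for posets and filters. Any partition of the indices into two sets factors $\mathbb P(\mu,\eta)$ as a product.

**Lemma 1.** The coordinatewise union of fewer than $\mu$ pairwise compatible conditions is a condition. The forcing $\mathbb P(\mu,\eta)$ is contained in $V_\eta$, is $\eta$-c.c., and forces $\mu^{<\mu}=\mu$ and $2^\mu=\mu^+=\eta$.

*Proof.* The first statement is immediate. If $\xi\in(\mu,\eta]$ is inaccessible, a thin set of indices of height $<\xi$ has size $<\xi$. Hence $p{\restriction}\xi\in V_\xi$. Given $\langle p_\xi:\xi<\eta\rangle$, Fodor's lemma makes $p_\xi{\restriction}\xi$ constant on a stationary set of inaccessibles, and this yields two compatible conditions. The coordinate $(\alpha,0)$ collapses $V_{\alpha^*}$ to $\mu$. The cardinal arithmetic follows. ∎

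We iterate these collapses with full set support, in blocks of length $\omega$. At the start of a block, choose $j:V_\rho\to V_\rho$ with critical sequence $\kappa_1<\kappa_2<\cdots$ such that the forcing so far belongs to $V_{\kappa_1}$. Let $\kappa_0$ be the least infinite regular cardinal of the current model above all cardinals used in earlier blocks. Force with $\mathbb P(\kappa_n,\kappa_{n+1})$ for $n=0,1,\dots$ in turn.

The tails are increasingly closed, so the resulting model $V_1$ satisfies ZFC. Its infinite regular cardinals are exactly the $\kappa_n$ of the various blocks. By Lemma 1 it satisfies GCH.

## 4. The construction at one cardinal

Fix a regular $\mu$ of $V_1$. Let $\kappa<\lambda<\nu$ be the next three cardinals of $V_1$, and put $I=[\kappa,\lambda)$.

Let $\rho$ belong to the block of $\mu$. Let $M$ be the extension of $V_\rho$ by the stages preceding $\mathbb P(\mu,\kappa)$, and write $M_\alpha=V_\alpha^M$. Those stages form a forcing in $V_\kappa$. Applying (D) repeatedly and lifting, we obtain
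$$j:M\to M,\qquad \operatorname{crit}j=\kappa,\quad j(\kappa)=\lambda,\quad j(\lambda)=\nu .$$
The embedding used for the next cardinal is the lift of $k=j\cdot j$. Thus $k{\restriction}M_\nu=j(j{\restriction}M_\lambda)$.

Let $G,g,h$ be the generics for $\mathbb P(\mu,\kappa)$, $\mathbb P(\kappa,\lambda)$ and $\mathbb P(\lambda,\nu)$. Put $\mathbb C=\mathbb P(\kappa,\lambda)^{M[G]}$ and $S=(S^\kappa_\mu)^{M[G]}$. For $\xi\in I$, let $g_\xi$ be the generic $\kappa$-sequence at the index $(\xi,0)$.

The forcing after $g$ is $\lambda$-closed. So every set of hereditary size $<\lambda$ in $V_1$ belongs to $M_\lambda[G][g{\restriction}\beta]$ for some $\beta<\lambda$.

Throughout this section, $V_2$ is any ZFC extension of $V_1$ with the same $\kappa$-sequences of ordinals.

### Decoders

In $M$, factor $\mathbb P(\mu,\lambda)=\mathbb P(\mu,\kappa)\times\mathbb R$. If $K$ is $\mathbb R$-generic over $M[G]$, put $\hat G=G\times K$. Then $j$ lifts to $j:M[G]\to M[\hat G]$, and $\kappa\in j(S)$.

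Work in $M[G]$. Let $\mathbb S$ be the set of functions $q$ on $I$, with support of size $<\kappa$, such that each $q(\xi)$ is a sequence of length $<\mu$ of closed bounded subsets of $\kappa$. Order $\mathbb S$ by coordinatewise end-extension.

For an index $x=(\vec\delta,\alpha,i)$ of $\mathbb C$, put $\hat x=(\kappa,\vec\delta,\alpha,i+1)$. Define $\pi:\mathbb R\to\mathbb C$ and $\sigma:\mathbb R\to\mathbb S$ as follows.

* To compute $\pi(r)(x)$, evaluate the entries of $r(\hat x)$ as names, using $G$. Concatenate those values that are sequences of length $<\kappa$.
* To compute $\sigma(r)(\xi)$, evaluate the entries of $r(\kappa,\xi,0)$. Concatenate those values that are sequences of length $<\mu$ of closed bounded subsets of $\kappa$.

Both maps preserve concatenation. They are also onto. Indeed, let $\dot c$ name an element of $\mathbb C$. By the $\kappa$-c.c., the indices that can belong to its support form a thin set in $M$. For each such $x$, let $r(\hat x)$ consist of a single name for $\dot c(x)$. Then $\pi(r)=\dot c^G$. The argument for $\sigma$ is the same. Hence $\pi$ and $\sigma$ are projections.

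A *decoder* is a tuple $d=(\beta,\gamma,\varpi^0,\varpi^1)\in M[G]$, where $\beta,\gamma\in I$ and $\varpi^0,\varpi^1$ are projections from ${}^{<\mu}M_{\gamma^*}$ to $\mathbb C{\restriction}\beta$ and $\mathbb S{\restriction}\beta$ respectively. It determines projections
$$\pi_d(r)=\varpi^0(r(\gamma,0))\cup\pi(r){\restriction}[\beta,\lambda),\qquad
\sigma_d(r)=\varpi^1(r(\gamma,1))\cup\sigma(r){\restriction}[\beta,\lambda).$$
These two maps depend on disjoint sets of coordinates of $r$.

If $c\in\mathbb C{\restriction}\beta$ and $F$ maps $M_{\gamma^*}$ onto $\mathbb C{\restriction}\beta$, then
$$u\longmapsto c^\frown F(u(0))^\frown F(u(1))^\frown\cdots\tag{1}$$
is a projection, and likewise for $\mathbb S$. So for every $q\in\mathbb S$ there is a decoder with $\pi_d(1)=1$ and $\sigma_d(1)=q$.

List the decoders as $\langle d_e:e\in I\rangle$, each unboundedly often, and write $\pi_e,\sigma_e$ for the associated projections. Call $e$ *active* if $\pi_e(1)\in g$, and in that case put $\mathbb R_e=\pi_e^{-1}[g]$. The map $\sigma_e:\mathbb R_e\to\mathbb S$ is still a projection.

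### Flags and labels

Let $\theta=\sup j''\lambda<\nu$. In $V_1$ we have $|M_\theta|=\lambda$. Fix there a list $\langle t(\xi):\xi\in I\rangle$ of the ordered triples in $M_\theta$, each occurring unboundedly often. Its proper initial segments lie in $M[G][g]$. Define
$$\ell_e(\xi)=\begin{cases}1&\text{if }\xi=e,\\ t(\xi)&\text{if }\xi>e\text{ and }t(\xi)\in M_{j(\xi)},\\0&\text{otherwise.}\end{cases}$$
No ordered triple equals $0$ or $1$, so $\ell_e(\xi)=1$ only for $\xi=e$.

Let $e$ be active and let $K$ be $\mathbb R_e$-generic over $V_2$. Take the coordinatewise union of $\{j(c):c\in g\}$. Its value at $(j(\xi),0)$ is the $\kappa$-sequence $j\circ g_\xi$. Obtain $a$ by appending $\ell_e(\xi)$ to this sequence, for every $\xi\in I$. Obtain $a^0$ by appending $0$ instead.

For $\beta<\lambda$, both $a{\restriction}j(\beta)$ and $a^0{\restriction}j(\beta)$ belong to $M[\hat G]$. By Lemma 1 they are conditions in $j(\mathbb C{\restriction}\beta)$. They are equal when $\beta\le e$.

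Let $\hat{\mathbb C}$ and $\hat{\mathbb S}$ consist of the conditions in $j(\mathbb C)$ and $j(\mathbb S)$ whose supports are bounded below $\theta$. Put
$$\mathbb C^*=\{a^\frown z:z\in\hat{\mathbb C}\},$$
ordered by coordinatewise end-extension. Restriction is a projection from $\mathbb C^*$ to each $j(\mathbb C{\restriction}\beta)$. So a $\mathbb C^*$-generic $\hat g$ gives coherent lifts
$$j:M[G][g{\restriction}\beta]\to M[\hat G][\hat g{\restriction}j(\beta)],\qquad j(g_\xi)(\kappa)=\ell_e(\xi).$$
In particular, $j$ is now defined on all sets of hereditary size $<\lambda$ in $V_1$.

### Club shooting

Let $T\subseteq S$, and let $u$ be a sequence of length $<\mu$ of closed bounded subsets of $\kappa$. Define $u^T$ by reading $u$ in order, starting in the state $\emptyset$.

* An entry that is disjoint from $T$ and end-extends the current state becomes the new state.
* Any other entry is ignored.
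* At a limit, the state is the closure of the union of the earlier states.

Let $u^T$ be the final state. Points added at limits have cofinality $<\mu$, so $u^T$ is disjoint from $T$. We need the following observation.

> $(*)$ If $\langle u_i^T:i<\eta\rangle$ increases under end-extension, $\eta<\mu$, and $u$ is the concatenation of the $u_i$, then $u^T$ is the closure of $\bigcup_i u_i^T$.

For two terms $u,v$, let $c_i$ be the states of the run on $v$. Each is comparable with $u^T$. By induction, the state after $u^\frown(v{\restriction}i)$ is the longer of $u^T$ and $c_i$. Indeed, an entry ignored in the run on $v$ is ignored again, and an accepted entry is accepted again exactly when it end-extends $u^T$. The general case follows by induction on $\eta$.

In $V_1$ we define an iteration $\mathbb Q=\mathbb Q^\kappa$ whose underlying set is $\mathbb S$. At stage $\xi\in I$ we will choose a $\mathbb Q{\restriction}\xi$-name $\dot T_\xi$ for a subset of $S$. Put $q\le q'$ if, for every $\xi$,
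$$q{\restriction}\xi\Vdash q(\xi)^{\dot T_\xi}\text{ end-extends }q'(\xi)^{\dot T_\xi}.$$
As usual, the initial segments are complete suborders. Whatever names are chosen, the following hold.

**(Q1)** $q^\frown z\le q$. If $z\le q$, then $q^\frown z$ is equivalent to $z$. Hence the identity is a projection $\mathbb S\to\mathbb Q$.

**(Q2)** $\mathbb Q$ is $\mu$-closed, with concatenations as lower bounds.

**(Q3)** $\mathbb Q$ is $\kappa$-linked.

Properties (Q1) and (Q2) follow from $(*)$ by induction on the coordinate. Property (Q3) follows from (C), because conditions that agree on their common support are compatible.

For generic $H$, the set $C_\xi=\bigcup_{q\in H}q(\xi)^{T_\xi}$ is a club disjoint from $T_\xi$. To see that it is unbounded, use (Q2) to decide $c=q(\xi)^{T_\xi}$, and then append the entry $c\cup\{\gamma+1\}$ for a large $\gamma$.

Now let $e$ be active and let $K*\hat g$ be as above. By (Q1), $\sigma_e[K]$ generates a generic filter $H$ for as much of $\mathbb Q$ as has been defined. Put
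$$b(j(\xi))=\langle C_\xi\cup\{\kappa\}\rangle,$$
and let $b$ be empty at all other coordinates. For $\alpha<\lambda$ we have $H{\restriction}\alpha\in M[\hat G]$. Hence $b{\restriction}j(\alpha)\in j(\mathbb Q{\restriction}\alpha)$.

Call a $\mathbb Q{\restriction}\xi$-name $\dot T$ for a subset of $S$, of hereditary size $<\lambda$, *null* if for every active $e$ the forcing $\mathbb R_e*\mathbb C^*$ forces over $V_1$ that
$$b{\restriction}j(\xi)\Vdash_{j(\mathbb Q\restriction\xi)}\kappa\notin j(\dot T).$$
List the sets of hereditary size $<\lambda$ along $I$, each unboundedly often. Let $\dot T_\xi$ be the $\xi$-th set if it is a null $\mathbb Q{\restriction}\xi$-name, and the empty name otherwise. This completes the definition of $\mathbb Q$.

**Lemma 2.** For every active $e$, generic $K*\hat g$ and $\alpha<\lambda$, the condition $b{\restriction}j(\alpha)$ is a lower bound for $j''(H{\restriction}\alpha)$.

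*Proof.* We use induction on $\alpha$. Let $q\in H{\restriction}\alpha$. The support of $j(q)$ is the pointwise image of the support of $q$, and $j(q)(j(\xi))=q(\xi)$.

Fix $\xi<\alpha$ and force below $b{\restriction}j(\xi)$. By induction, $j$ lifts to the extension by $H{\restriction}\xi$. Then $j(T_\xi)\cap\kappa=T_\xi$, and $\kappa\notin j(T_\xi)$ by nullity. So the entry $C_\xi\cup\{\kappa\}$ is accepted. It end-extends $q(\xi)^{j(T_\xi)}=q(\xi)^{T_\xi}$. ∎

Put $\mathbb Q^*=\{b^\frown z:z\in\hat{\mathbb S}\}$. Let $q\le q'$ in $\mathbb Q^*$ if $q{\restriction}j(\alpha)\le q'{\restriction}j(\alpha)$ in $j(\mathbb Q{\restriction}\alpha)$ for all $\alpha<\lambda$. By (Q1), these restriction maps are projections. Define
$$\mathbb O_e=\mathbb R_e*\mathbb C^**\mathbb Q^* .$$

Let $O=K*\hat g*\hat H$ be $\mathbb O_e$-generic over $V_2$. Lemma 2 gives coherent lifts
$$j:M[G][g{\restriction}\beta][H{\restriction}\alpha]\to M[\hat G][\hat g{\restriction}j(\beta)][\hat H{\restriction}j(\alpha)]\tag{2}$$
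for all $\alpha<\lambda$ and all sufficiently large $\beta<\lambda$. By (Q3), their domains contain every set of hereditary size $<\lambda$ in $V_2[H]$. Thus
$$U=\{A\in\mathcal P(\kappa)^{V_2[H]}:\kappa\in j(A)\}$$
is an ultrafilter containing $S$ and all clubs of $V_2[H]$.

**Lemma 3.** $\mathbb Q$ adds no $\mu$-sequences of ordinals to $V_2$.

*Proof.* By (Q3) it suffices to consider functions $f:\mu\to\kappa$. Given $q\in\mathbb Q$, choose $e$ with $\pi_e(1)=1$ and $\sigma_e(1)=q$. Any $\mathbb O_e$-generic then yields $H\ni q$.

A function $f:\mu\to\kappa$ in $V_2[H]$ lies in a domain of (2), and hence in $M[\hat G]$. Since $j(f)=f$, we have $j(f)\in j(({}^\mu\kappa)^{M[G]})$. So $f\in M[G]$. ∎

**Lemma 4.** Suppose $q$ forces over $V_2$ that $\dot A\subseteq S$ is stationary. Then for some active $e$ there is an $\mathbb O_e$-generic over $V_2$ with $q\in H$ and $A\in U$.

*Proof.* Let $\dot T$ be a nice name for $A$ if $q\in H$, and for $\emptyset$ otherwise. By (Q3), $\dot T$ belongs to $V_1$ and is considered at some stage $\xi$ at which it is a $\mathbb Q{\restriction}\xi$-name. It is not null, since otherwise $q$ would force $C_\xi\cap A=\emptyset$.

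So for some $e$, $K$ and $\hat g$, a condition below $b{\restriction}j(\xi)$ forces $\kappa\in j(\dot T)$. Choose $\hat H$ whose restriction contains that condition. Then $T\in U$, so $T\neq\emptyset$. Therefore $q\in H$ and $T=A$. ∎

**Lemma 5.** For every active $e$ and every $\mathbb O_e$-generic over $V_2$, the ultrafilter $U$ is generic over $V_2[H]$ for $\mathcal P(\kappa)/NS^\mu_\kappa$.

*Proof.* Call $o=(r,\dot c,\dot q)\in\mathbb O_e$ *explicit* if there are $\alpha<\lambda$ and names $y,z\in M_\theta$ such that $r$ forces
$$\dot c=y^{\hat G}\cup a{\restriction}[j(\alpha),\theta),\qquad
\dot q=z^{\hat G}\cup b{\restriction}[j(\alpha),\theta),$$
where $y^{\hat G}$ and $z^{\hat G}$ are the parts below $j(\alpha)$. Explicit conditions are dense. An explicit $o$ belongs to the generic exactly when
$$r\in\hat G,\qquad y^{\hat G}\in\hat g{\restriction}j(\alpha),\qquad z^{\hat G}\in\hat H{\restriction}j(\alpha).$$

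Given such an $o$, choose $\xi>e$ with $\ell_e(\xi)=(r,y,z)$. Let $\dot A_o$ be the $\mathbb Q$-name for the set of $\delta\in S$ such that $g_e(\delta)=1$ and $g_\xi(\delta)$ is a triple $(r',y',z')$ with
$$r'\in G,\qquad y'^G\in g{\restriction}\alpha,\qquad z'^G\in H{\restriction}\alpha.$$
Consider any active $e_1$ and any $\mathbb O_{e_1}$-generic $O_1$, with associated $H_1$ and $U_1$. The flag $j(g_e)(\kappa)=\ell_{e_1}(e)$ equals $1$ exactly when $e_1=e$. In that case $j(g_\xi)(\kappa)=(r,y,z)$. Therefore
$$\dot A_o^{H_1}\in U_1\iff e_1=e\text{ and }o\in O_1.\tag{3}$$

Let $\dot D$ be a $\mathbb Q$-name for a dense family of stationary subsets of $S$. Take a generic containing $o$. By (3), $A_o$ is stationary in the associated $V_2[H]$. So there are $q$ and $\dot A$ with $q\Vdash\dot A\subseteq\dot A_o$ and $q\Vdash\dot A\in\dot D$.

Lemma 4 gives $e_1$ and $O_1$ with $q\in H_1$ and $\dot A^{H_1}\in U_1$. By (3), $e_1=e$ and $o\in O_1$. Thus some extension of $o$ forces that $U$ meets $D$. Since $o$ ranged over a dense set, the lemma follows. ∎

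## 5. Preserving $\lambda$

We first express Lemma 2 by a statement of $M[G]$, to which $j$ can be applied.

Let $\alpha\le\beta<\lambda$, and let $\tau\in M_\lambda[G]$ be a $\mathbb C{\restriction}\beta$-name for a sequence of names defining an iteration of the above kind up to $\alpha$. Take any decoder $d$ and any $\mathbb R$-generic $K$ over $M[G]$. We can evaluate $\tau$ and compute $a^0$ using $\pi_d[K]$ in place of $g$. We can then compute $H{\restriction}\alpha$ and $b{\restriction}j(\alpha)$ from $\sigma_d[K]$.

Call $(d,K)$ *safe for $\tau$* if, in $M[G\times K]$,
$$a^0{\restriction}j(\beta)\ \Vdash_{j(\mathbb C\restriction\beta)}\ b{\restriction}j(\alpha)\text{ is a lower bound for }j''(H{\restriction}\alpha).$$
This definition uses $j$ only through the set $j{\restriction}M_\lambda$. It does not mention $t$.

**Lemma 6.** For each $\alpha<\lambda$ there are such $\beta$ and $\tau$, with $\tau^g=\langle\dot T_\xi:\xi\in I\cap\alpha\rangle$, and there is $c_0\in g$, such that $M[G]$ satisfies:

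> $(\dagger)$ For every decoder $d$, $\mathbb R$ forces that if $c_0\in\pi_d[K]$, then $(d,K)$ is safe for $\tau$.

*Proof.* Choose any suitable $\beta$ and $\tau$. We claim that, over $M[G][g]$, each nonempty $\pi_d^{-1}[g]$ forces $(d,K)$ to be safe.

Suppose $r$ forces otherwise. Choose $e\ge\beta$ with $d_e=d$, and choose $K\ni r$ generic for $\mathbb R_e$ over $V_1$. Some condition below $a^0{\restriction}j(\beta)=a{\restriction}j(\beta)$ forces that $b{\restriction}j(\alpha)$ is not a lower bound. Choosing $\hat g$ whose restriction contains this condition contradicts Lemma 2.

Any $c_0\in g$ that forces the claim satisfies $(\dagger)$. ∎

Section 4 also applies one cardinal higher, with $(M[G],k,g,h)$ in place of $(M,j,G,g)$. Primes denote objects of that construction. Its club-shooting iteration is $\mathbb Q^\lambda$.

**Proposition 7.** Let $V_3$ be a ZFC extension of $V_1$ with the same $\lambda$-sequences of ordinals. For every active $e$, the product $\mathbb Q^\lambda\times\mathbb O_e$ preserves the regularity of $\lambda$ over $V_3$.

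*Proof.* Fix $q'\in\mathbb Q^\lambda$ and an explicit $o=(r,\dot c,\dot q)\in\mathbb O_e$. We construct a generic $H'\times O$ containing $(q',o)$ for which $\lambda$ remains regular.

*Step 1: the next embedding.* As in Lemma 3, choose $e'$ and an $\mathbb O'_{e'}$-generic $O'$ over $V_3$ with $q'\in H'$. It yields a $\mathbb P(\kappa,\nu)$-generic $g^+$ over $M[G]$, with $g^+{\restriction}\lambda=g$ and $h\in M[G][g^+]$. By (2), $k$ lifts to the models
$$N=M[G][g][h{\restriction}\beta'][H'{\restriction}\alpha'],$$
with $k(g)=g^+$. Every set of hereditary size $\le\lambda$ in $V_3[H']$ lies in one of them. We consider only those $N$ that contain $t$ and $\langle\dot T_\xi:\xi\in I\rangle$.

*Step 2: lifting through $\mathbb R_e$.* The embedding $k$ fixes $d_e$ and every element of $\mathbb R$. Hence
$$k(\mathbb R_e)=\mathbb R_e\times\mathbb L,$$
where $\mathbb L$ is the part of height at least $\lambda$. Membership in $\mathbb L$ constrains only indices of the form $\hat x$. So the coordinates $(\theta,0)$ and $(\theta,1)$ are free factors of $\mathbb L$.

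Choose $K\times L$ generic over $V_3[O']$ with $r\in K$. Then $L$ is $j(\mathbb R)$-generic over $M[\hat G]$, and $g^+,h\in M[\hat G\times L]$. Lift $k$ to each $N[K]$ by setting $k(K)=K\times L$.

*Step 3: defining $O$.* Since $o$ is explicit, $K$ determines $c\in\mathbb C^*$ and $q\in\mathbb Q^*$. In $M[\hat G]$, choose maps $F^0$ and $F^1$ from $M_{\theta^*}$ onto $\hat{\mathbb C}$ and $\hat{\mathbb S}$. For $u\in({}^{<\mu}M_{\theta^*})^M$, put
$$\varpi^0(u)=c^\frown F^0(u(0))^\frown F^0(u(1))^\frown\cdots,\qquad
\varpi^1(u)=q^\frown F^1(u(0))^\frown F^1(u(1))^\frown\cdots.$$

The first map is a projection to $\mathbb C^*$. Applying it to coordinate $(\theta,0)$ of $L$ gives a generic $\hat g\ni c$.

The second map is then a projection to $\mathbb Q^*$. Indeed, let $q_1\le\varpi^1(u)$, and choose $\alpha$ such that both agree with $b$ from $j(\alpha)$ on. By (Q1), $\varpi^1(u)^\frown(q_1{\restriction}j(\alpha))$ is equivalent to $q_1$. Applying $\varpi^1$ to coordinate $(\theta,1)$ gives a generic $\hat H\ni q$.

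Thus $O=K*\hat g*\hat H$ contains $o$ and is generic over $V_3[O']$, hence over $V_3[H']$. Moreover, $\hat g,\hat H\in M[\hat G\times L]$.

*Step 4: lifting through $\mathbb C^*$.* Put $\bar\theta=\sup k''\theta$. Since $\operatorname{cf}^M\theta=\lambda=\operatorname{crit}k$, we have $\bar\theta<k(\theta)$.

The set $\{k(z):a^\frown z\in\hat g\}$ belongs to $M[\hat G\times L]$. It consists of fewer than $\nu$ pairwise compatible conditions supported below $\bar\theta$. Take their union, and append $0$ at each index $(k(\zeta),0)$ with $\lambda\le\zeta<\theta$. By Lemma 1, the result is some $z^+\in k(\hat{\mathbb C})$.

The condition $a^+=k(a)^\frown z^+\in k(\mathbb C^*)$ is a lower bound for $k''\hat g$. Force below it, and lift $k$ to each $N[K][\hat g]$.

*Step 5: lifting through $\mathbb Q^*$.* Let $\hat C_\zeta$, for $\lambda\le\zeta<\theta$, be the clubs added by $\hat H$. Define
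$$b^+(k(\zeta))=\langle\hat C_\zeta\cup\{\lambda\}\rangle,$$
with empty values elsewhere. Then $b^+\in M[\hat G\times L]$, and so $b^+\in k(\hat{\mathbb S})$.

Fix $\alpha<\lambda$, and take $\beta,\tau,c_0$ from Lemma 6. Choose $\beta_1\ge\beta$ with $c_0\in\mathbb C{\restriction}\beta_1$. The two maps $u\mapsto\varpi^i(u){\restriction}j(\beta_1)$ belong to $M[\hat G]$ and have the form (1). Together with $j(\beta_1)$ and $\theta$, they form a decoder $d$ in the sense of the $j$-image of that definition.

Apply $j:M[G]\to M[\hat G]$ to $(\dagger)$. This replaces $j{\restriction}M_\lambda$ by $k{\restriction}M_\nu$. For the pair $(d,L)$, the objects in the resulting statement are as follows.

* The decoded collapse generic agrees with $\hat g$ below $j(\beta_1)$, and so contains $j(c_0)$.
* The iteration is $j(\mathbb Q{\restriction}\alpha)$, and its decoded generic is $\hat H{\restriction}j(\alpha)$.
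* The analogue of $a^0{\restriction}j(\beta)$ is $a^+{\restriction}k(j(\beta))$.
* The analogue of $b{\restriction}j(\alpha)$ is $b^+{\restriction}k(j(\alpha))$.

Since we forced below $a^+$, safety gives
$$b^+{\restriction}k(j(\alpha))\le k(q_1){\restriction}k(j(\alpha))\qquad\text{for all }q_1\in\hat H.\tag{4}$$

This holds for every $\alpha<\lambda$. Taking $q_1=b$ and using (Q1), we see that $k(b)^\frown b^+$ and $b^+$ have equivalent restrictions to each $k(j(\alpha))$. These ordinals are cofinal in $\bar\theta$. From $\bar\theta$ on, both $k(b)^\frown b^+$ and each $k(q_1)$ agree with $k(b)$.

The order is checked coordinate by coordinate. So (4) shows that $k(b)^\frown b^+\in k(\mathbb Q^*)$ is a lower bound for $k''\hat H$. Force below it, and lift $k$ to each $N[O]$.

*Conclusion.* As the critical point of these lifts, $\lambda$ is regular in every $N[O]$. The explicit conditions give a dense subset of $\mathbb O_e$ of size at most $\lambda$. So every function from an ordinal below $\lambda$ into $\lambda$ in $V_3[H'][O]$ has a name in some $N$. Hence $\lambda$ is regular in $V_3[H'][O]$. ∎

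## 6. Proof of the Theorem

Force over $V_1$ with the Easton-support product of the $\mathbb Q^\kappa$, where $\kappa$ ranges over the successors of regular cardinals. By (Q2) its tails are increasingly closed, so the extension $W$ satisfies ZFC.

Fix $\mu,\kappa,\lambda$ as in Section 4. The product has two properties.

*The part $\mathbb Q^{\ge\kappa}$ adds no $\mu$-sequences of ordinals.* This holds for $\mathbb Q^\kappa$ by Lemma 3. The part $\mathbb Q^{>\kappa}$ is $\kappa$-closed, and therefore remains so after forcing with $\mathbb Q^\kappa$.

*The part $\mathbb B=\mathbb Q^{<\kappa}$ is $\mu$-linked and has size at most $\kappa$.* The factors indexed below $\mu$ have a product of size at most $\mu$. The only other possible factor is $\mathbb Q^\mu$, which has size $\kappa$ and is $\mu$-linked by (Q3).

Since these properties hold for every regular $\mu$, all cofinalities are preserved. Counting $\mathbb B$-names gives $2^\mu=\mu^+$ for regular $\mu$, and $\chi^{\operatorname{cf}\chi}=\chi^+$ for singular $\chi$. So GCH holds in $W$.

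Let $V_2$ and $V_3$ be the extensions of $V_1$ by $\mathbb Q^{>\kappa}$ and $\mathbb Q^{>\lambda}$ respectively. By the first property, applied at $\lambda$ and at $\nu$, they satisfy the hypotheses of Section 4 and Proposition 7. Since $V_2$ is a $\mathbb Q^\lambda$-extension of $V_3$, every $\mathbb O_e$ preserves $\lambda$ over $V_2$.

Suppose $q\in\mathbb Q^\kappa$ forces over $V_2$ that some stationary $\dot A\subseteq S$ forces $\lambda$ to be collapsed. Lemmas 4 and 5 give a generic $O$ with $q\in H$ such that $U$ is a generic ultrafilter over $V_2[H]$ containing $A$. Then $\lambda$ is collapsed in $V_2[H][U]\subseteq V_2[O]$, a contradiction.

We also have $2^\kappa=\lambda$ in $V_2[H]$, by (Q3). So by (A), the ideal $J=NS^\mu_\kappa$ is presaturated in every $\mathbb Q^\kappa$-extension $V_2[H]$.

Finally, $W$ is a $\mathbb B$-extension of such a model. Because $\mathbb B$ is $\kappa$-c.c., $J$ generates $NS^\mu_\kappa$ in $W$. If $i$ is the generic embedding associated with $J$, then $i(\mathbb B)$ is $\mu$-linked. It is therefore $\lambda$-c.c. after forcing with $\mathcal P(\kappa)/J$. By (B), forcing with $\mathcal P(\kappa)/NS^\mu_\kappa$ over $W$ preserves $\lambda$. By (A), the ideal is presaturated. ∎

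## 7. An obstruction to saturation

Let $V\subseteq W$ be transitive models of ZFC. In $W$, let $\mu$ be regular, $\kappa=\mu^+$ and $\lambda=\kappa^+$. Call a generic embedding $i$ of $W$ with critical point $\kappa$ *inherited from $V$* if $i(V_\kappa)=V_\lambda$ and $i''\gamma\in i(V_{\gamma+1})$ for all $\gamma<\lambda$. Every lift of an almost huge embedding of $V$ with target $\lambda$ has these properties.

**Proposition 8.** Suppose that in $W$ the ideal $NS^\mu_\kappa$ is precipitous and all its generic embeddings are inherited from $V$. Then $NS_\kappa{\restriction}T$ is not saturated for any stationary $T\subseteq S^\kappa_\mu$.

*Proof.* For every generic embedding $i$, the cardinal $\kappa$ is regular in $i(V_\kappa)=V_\lambda$. So there is a club $C\in W$ whose points of cofinality $\mu$ are all regular in $V$.

Suppose $NS_\kappa{\restriction}T$ is saturated, and let $i:W\to N$ be a generic ultrapower below $T$. By the $\lambda$-c.c., $i(C)$ contains a club of $W$. Choose $\gamma\in i(C)$ above $\kappa$ with $\operatorname{cf}^W\gamma=\mu$. Since $N$ is closed under $\mu$-sequences, $\operatorname{cf}^N\gamma=\mu$. So $\gamma$ is regular in $i(V_\kappa)=V_\lambda$.

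By elementarity, every subset of $i(\gamma)$ in $i(V_{\gamma+1})$ of order type less than $i(\gamma)$ is bounded. In particular, $i''\gamma$ is bounded in $i(\gamma)$. But $\operatorname{cf}^W\gamma=\mu<\kappa$, so $i$ is continuous at $\gamma$. This is a contradiction. ∎

A positive answer to Problem 1 therefore requires generic embeddings that are not inherited in this sense.
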